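\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={(\arabic*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\def\F{\mathbf{F}}
\def\eps{\varepsilon}
\def\nsgp{\trianglelefteq}
\newcommand\gen[1]{\langle#1\rangle}

\begin{document}
\title{Diameter bounds for finite groups with an absolute exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite group $G$ has diameter at most
\[
\eps(G)\,D(G)\,(\log|G|)^{5+o(1)},
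\]
where $\eps(G)$ is the largest exponent of the abelianization of a normal subgroup and $D(G)$ is the largest diameter of a nonabelian composition factor. In the earlier bound of Eberhard, Maini, Sabatini and Tracey the power of $\log|G|$ is at least $36$, and it is not known to be bounded. Consequences include the following:
\begin{enumerate}
\item soluble groups have diameter at most $\eps(G)(\log|G|)^{5+o(1)}$,
\item transitive groups of degree $n$ have diameter at most $n^{6+o(1)}D(G)$, and
\item a better exponent in the conditional gap theorem for residually finite groups.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Given a generating set $X$ of a finite group $G$, let $\ell_X(g)$ be the least number of elements of $X\cup X^{-1}$ whose product is $g$. The \emph{diameter} $\diam(G)$ is the largest value of $\ell_X(g)$ over all $g\in G$ and all generating sets $X$. Logarithms are to base $2$, and $A\ll B$ means $A=O(B)$.

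Babai's conjecture \cite{BS} predicts that $\diam(T)\le(\log|T|)^{O(1)}$ for nonabelian simple groups $T$. This paper is about the passage from simple groups to all finite groups. Write $\mathcal N(G)$ for the set of nonabelian composition factors of $G$, and put
\[
D(G)=\max\bigl(\{\diam(T):T\in\mathcal N(G)\}\cup\{1\}\bigr),\qquad
\eps(G)=\max_{N\nsgp G}\exp(N/N').
\]
Let $\mu(T)$ be the least degree of a faithful permutation representation of $T$. Let $\theta_1(G)$ and $\theta_2(G)$ be the least numbers $\ge1$ such that $\diam(T)\le\mu(T)^{\theta_1(G)}$ and $\diam(T)\le(\ln|T|)^{\theta_2(G)}$ for all $T\in\mathcal N(G)$.

Repeated use of Schreier's lemma bounds $\diam(G)$ by a product of diameters of composition factors. For transitive groups, Babai and Seress \cite{BS} stated a bound involving the diameter of just one alternating group, but their argument gives a product of several; see Helfgott \cite[Section 4]{H}. Recently Eberhard, Maini, Sabatini and Tracey \cite[Theorem 1.1]{EMST} proved that
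\begin{equation}\label{eq:old}
\diam(G)\ll\eps(G)\,D(G)\,(\log|G|)^{31+5\theta_1(G)}
\end{equation}
for all finite groups. Related later work concerns quasirandom groups \cite{Sab} and groups of very slow growth \cite{BTY}. We know of no improvement of \eqref{eq:old}.

The simple groups enter \eqref{eq:old} twice, through $D(G)$ and through the exponent, and no absolute bound for $\theta_1(G)$ is known. We remove the second dependence and lower the remaining constant. Recall that $G$ is \emph{anabelian} if all its composition factors are nonabelian.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $\delta>0$ and every finite group $G$,
\[
\diam(G)\ll_\delta\eps(G)\,D(G)\,(\log|G|)^{5+\delta}.
\]
If $G$ is anabelian then $\diam(G)\ll_\delta D(G)(\log|G|)^{4+\delta}$.
\end{theorem}

Cyclic groups show that the first power of $\eps(G)$ is needed, and for simple groups $\diam(G)=D(G)$. We do not determine the best power of $\log|G|$. The groups $C_2^n$ show that it is at least $1$. The conjectural exponent $1/2$ in Grigorchuk's gap conjecture suggests $2$ as a target, and our method does not reach this.

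The first corollary is immediate. The corresponding exponents in \cite[Corollary 1.3, Theorem 1.2]{EMST} are $31+11\theta_2(G)$ and $8$, the latter with a parameter $\eps_0\le\eps(G)$.

\begin{corollary}
Every finite group satisfies $\diam(G)\ll_\delta\eps(G)(\log|G|)^{5+\theta_2(G)+\delta}$. If $G$ is soluble then $\diam(G)\ll_\delta\eps(G)(\log|G|)^{5+\delta}$.
\end{corollary}

For transitive groups, \cite[Corollary 1.5]{EMST} gives $\diam(G)\ll n^{32+7\theta_1(G)}$. We obtain a bound linear in $D(G)$, and hence one with a single alternating factor, as envisaged in \cite{BS}.

\begin{corollary}\label{cor:trans}
Let $G\le S_n$ be transitive, with $n\ge5$. Then
\[
\diam(G)\ll_\delta n^{6+\delta}D(G)\le n^{6+\theta_1(G)+\delta}.
\]
Moreover,
\[
\diam(G)\le n^{O((\log\log n)^2)}\max\bigl(\{\diam(A_m):A_m\in\mathcal N(G)\}\cup\{1\}\bigr).
\]
\end{corollary}

The method also improves the exponent $1/(20+10\theta)$ of \cite[Theorem 1.10]{EMST}.

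\begin{theorem}\label{thm:gap}
Let $\theta\ge1$ and $0<\beta<1/(4+\theta)$. Suppose that a finitely generated group $G$ has finite-index normal subgroups $N_i$ with trivial intersection and $\theta_2(G/N_i)\le\theta$. If the balls of radius $n$ in $G$ have size $\exp(O(n^\beta))$, then $G$ is virtually nilpotent.
\end{theorem}

Here is an outline of the proof of Theorem \ref{thm:main}. As in \cite{EMST}, we find a nontrivial normal subgroup consisting of short elements, factor it out, and repeat. The term $\theta_1(G)$ arises there because one passes to the kernel of an action on $m$ blocks, which multiplies all later lengths by the diameter of the induced group. We pass to the stabilizer of one block, at a cost of only $2m$. The stabilizer may have composition factors foreign to $G$, so we carry along a normal subgroup that does not. Its generators are expensive, but diameters of simple groups enter their lengths only additively.

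The elements found in the different blocks are combined by a variant of Wilson's commutator argument \cite{W}, as developed in \cite[Lemma 5.2]{EMST}. This treats abelian and nonabelian socles together, and produces a short element in the socle of any primitive monolithic group. For a general group, we alternate between this construction and the derived series, reaching normal subgroups that centralize larger and larger sections. The classification of finite simple groups is used through the results quoted in the next section.

\section{Lengths and generators}

Groups are finite until Section \ref{sec:gap}. We write $\lambda(H)=\log|H|$. A \emph{length function} on $H$ is a map $\ell:H\to\mathbf Z_{\ge0}$ that vanishes only at $1$ and satisfies $\ell(x^{-1})=\ell(x)$ and $\ell(xy)\le\ell(x)+\ell(y)$. It restricts to subgroups, and it passes to quotients by taking the minimum over each coset.

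For $N\le H$, let $r(N)$ be the least $r\ge0$ such that $N$ is generated by its elements of length at most $r$. We call these elements the \emph{short generators} of $N$. For word length on a nontrivial group $H$ we have $r(H)=1$. The following is a weighted form of \cite[Lemmas 2.3, 3.1 and 3.2]{EMST}.

\begin{lemma}\label{lem:basic}
Let $H$ have a length function and let $h=r(H)$.
\begin{enumerate}
\item \textup{(Schreier)} If every right coset of $K\le H$ contains an element of length at most $t$, then $r(K)\le2t+h$. Thus $r(K)\le2|H:K|h$, and $r(K)\le(2\diam(H/K)+1)h$ if $K$ is normal.
\item \textup{(Milnor)} If $H$ acts on a group $A$ and $Y\subseteq A$, then $\gen{Y^H}$ is generated by the elements $y^g$ with $y\in Y$ and $\ell(g)\le\lambda(A)h$.
\item If $M,N\nsgp H$ then $r([M,N])\le2r(M)+2r(N)+2\lambda(H)h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the usual construction of Schreier generators. For (2), let $A_i$ be generated by the $y^g$ with $g$ a product of at most $i$ short generators. Then $A_i=A_{i+1}$ for some $i\le\lambda(A)$, and this subgroup is $H$-invariant. For (3), apply (2) to the commutators of short generators of $M$ and $N$.
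\end{proof}

In particular $\diam(H)\le4\diam(K)\diam(H/K)$ when $K\nsgp H$ and $1<K<H$.

We use the following known results. Here $T$ is nonabelian simple, and $\rk(T)$ is its degree if it is alternating, its untwisted rank if it is of Lie type, and $1$ otherwise.
\begin{enumerate}[label=(F\arabic*)]
\item The group $\Out(T)$ is soluble, and $\rk(T)|\Out(T)|\ll\lambda(T)$ by the tables in \cite[Section 5.1]{KL}. Also $T$ is $2$-generated, so $|\Aut(T)|\le|T|^2$ and $\lambda(T)\ll\diam(T)$.
\item $\diam(T^k)\ll k^3\rk(T)\diam(T)$ (Dona \cite{D}; see \cite[Theorem 5.5]{EMST}).
\item Every element of $T$ is a product of $O(\lambda(T))$ elements of any given nontrivial conjugacy class (Liebeck--Shalev \cite{LS}).
\item Transitive groups of degree $k$ have diameter at most $\exp(O((\log2k)^5))$ (Helfgott--Seress \cite{HS}; see also \cite{H} and \cite[Corollary 1.6]{EMST}).
\item A soluble group $R\ne1$ has derived length at most $3\log\lambda(R)+9$ (Glasby \cite{G}), and $\diam(R)\ll\exp(R)\lambda(R)^8$. If $R$ is abelian then $\diam(R)\le\exp(R)\lambda(R)$. See \cite[Theorem 1.2, Lemma 3.4]{EMST}.
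\item For a primitive permutation group of degree $n\ge2$, the product of $\mu(S)$ over all composition factors $S$, abelian or not and counted with multiplicity, is less than $n^5$ \cite[Theorem 1.8]{EMST}.
\end{enumerate}

\begin{lemma}\label{lem:auto}
Let $B\cong T^k$ be a nonabelian chief factor of $H$, and let $h=r(H)$.
\begin{enumerate}
\item Let $t$ lie in a simple factor of $B$. Every $H$-conjugate of $t$ has the form $t^g$ with $\ell(g)\ll\lambda(B)\diam(T)h$. Hence $r(C_H(t))\ll\lambda(B)\diam(T)h$.
\item $\diam(H/C_H(B))\le\exp(O((\log2k)^5))\,\lambda(T)(\log\lambda(T))^8\diam(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normalizer $H_1$ of the simple factor has index $k$. So $r(H_1)\le2kh$, and each coset of $H_1$ contains an element of length at most $kh$. The group induced by $H_1$ on that factor is almost simple, and has diameter $\ll|\Out(T)|\diam(T)\ll\lambda(T)\diam(T)$. This gives (1).

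The group $H/C_H(B)$ has a normal series whose factors are $T^k$, a subgroup of $\Out(T)^k$, and a transitive group of degree $k$. Multiplying the bounds (F2), (F5) and (F4), and using (F1), gives (2).
\end{proof}

A group $H$ is \emph{primitive monolithic} if it has a unique minimal normal subgroup $A$, and $A$ is nonabelian or complemented. Then $C_H(A)=A$ if $A$ is abelian, and $C_H(A)=1$ otherwise. An \emph{atom} of $H$ is a nontrivial element of $A$, required in the nonabelian case to lie in a single simple factor.

The \emph{width} of a chief factor $A$ is $w(A)=\lambda(A)$ if $A$ is abelian, and the number of simple factors otherwise. A \emph{decomposition} of the socle $A$ is an expression $A=A_1\times\dots\times A_m$ with nontrivial factors permuted by $H$. This action is necessarily transitive. Let $\nu(H)$ be the largest possible $m$. Writing $a=\lambda(A)$, $w=w(A)$ and $\nu=\nu(H)$, we have
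\begin{equation}\label{eq:size}
\nu\le w\le a,\qquad \nu\lambda(H)\le wa(2+\log a).
\end{equation}
Indeed, in the abelian case $H/A\le\GL(A_1)\wr S_\nu$, so $\lambda(H)\le a+a^2/\nu+\nu\log\nu$. In the nonabelian case $\nu=w$ and $\lambda(H)\le2a+w\log w$.

\begin{lemma}\label{lem:cover}
Give $G$ a word length. Let $\pi:G\to H$ be a primitive monolithic quotient with nonabelian socle $A$, and suppose that $\pi(x)$ is an atom. Then every element of $A$ is the image of an element of $\gen{x^G}$ of length
\[
\ll\lambda(A)\bigl(\ell(x)+\lambda(A)D(H)\bigr).
\]
\end{lemma}

\begin{proof}
Apply (F3) in each simple factor, with conjugating elements supplied by Lemma \ref{lem:auto}(1).
\end{proof}

\section{Small groups}

Call a group \emph{$u$-small}, where $u\ge1$, if it has at most $u$ nonabelian composition factors, counted with multiplicity, and its soluble radical has derived length at most $\log u$. By (F5), every group $Q\ne1$ is $O(\lambda(Q)^3)$-small. The next two lemmas are relative versions of standard facts about primitive permutation groups and primitive linear groups. The second follows the ideas of Suprunenko \cite{Sup}.

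\begin{lemma}\label{lem:perm}
Let $Q\nsgp H\le S_m$. Suppose that every nontrivial normal subgroup of $H$ contained in $Q$ has at most $k$ orbits. Then $Q$ is $u$-small with $u\ll_k(\log2m)^{O(1)}$.
\end{lemma}

\begin{proof}
Assume $Q\ne1$, and let $S\le Q$ be minimal normal in $H$. The centralizer in $S_m$ of a group with at most $k$ orbits has order at most $m^k$. If $S$ is abelian then $|S|\le|C_Q(S)|\le m^k$. Thus $\lambda(Q)\le k\log m+(k\log m)^2$, and we are done.

Otherwise $S\cong T^t$. Let $S_1$ be a minimal product of simple factors of $S$ having the same orbits as $S$, and adjoin its factors one at a time. By minimality, each step enlarges some orbit. The partial products are normal in $S$, so each step at least doubles the orbit size within some $S$-orbit. Hence $S_1$ has at most $k\log m$ factors. The other factors centralize $S_1$, so $t\le2k\log m$.

Since $Q/C_Q(S)\le\Aut(T)\wr S_t$, the group $Q$ has at most $k\log m+t+\log t!$ nonabelian composition factors. Its soluble radical centralizes $S$, and so has order at most $m^k$.
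\end{proof}

\begin{lemma}\label{lem:lin}
Let $Q\nsgp H\le\GL(V)$, where $H$ is irreducible on $V=\F_p^d$. Suppose that every normal subgroup of $H$ contained in $Q$ has at most $k$ homogeneous components on $V$. Then $Q$ is $u$-small with $u\ll_k(\log2d)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $Z$ be maximal among the abelian normal subgroups of $H$ contained in $Q$. Let $V_1,\dots,V_l$ be its homogeneous components. The subring of $\End(V)$ generated by $Z$ is a product of fields $F_1\times\dots\times F_l$. Thus $Z$ embeds in a product of $k$ cyclic groups, and $Q_1=C_Q(Z)$ has index at most $k!\,d^k$ in $Q$.

Choose $E\nsgp H$ maximal subject to $Z\le E\le Q_1$ and $E/Z$ being abelian. By maximality of $Z$ we have $Z(E)=Z$. Let $Z_i$ consist of the $x\in E$ such that $[x,E]$ acts trivially on $V_i$. The elements of a transversal of $Z_i$ in $E$ give eigenvectors, with distinct characters, for the conjugation action of $E$ on $\End_{F_i}(V_i)$. So $|E:Z_i|\le d^2$. As $\bigcap Z_i=Z$, we get $|E/Z|\le d^{2k}$. For $Q_2=C_{Q_1}(E)$ we have
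\[
|Q_1:Q_2|\le|\Aut(E/Z)|\,|\Hom(E/Z,Z)|\le|\Aut(E/Z)|\,|E/Z|^k.
\]
Therefore $\lambda(Q/Q_2)\ll_k(\log2d)^2$.

By maximality of $E$, the group $Q_2/Z$ has trivial soluble radical. Suppose its socle has $t$ simple factors. The derived subgroup of the preimage of this socle is normal in $H$, and is a central product of $t$ quasisimple groups. At most $\log d$ of them act nontrivially on any one of its homogeneous components, because an absolutely irreducible constituent is a tensor product. Hence $t\le k\log d$.

It follows that $Q$ has at most $\lambda(Q/Q_2)+t+\log t!$ nonabelian composition factors. Its soluble radical meets $Q_2$ in the abelian group $Z$, so (F5) completes the proof.
\end{proof}

\section{Commutator trees}\label{sec:trees}

Let $N$ be a group with a length function. For $i$ in a nonempty finite set $I$, let $\pi_i:N\to H_i$ be a homomorphism to a primitive monolithic group with socle $A_i$. Call $i$ abelian or nonabelian according as $A_i$ is. For $x\in N$ define
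\[
\tau(x)=\{i:\pi_i(x)\ne1\},\qquad\sigma(x)=\{i:[\pi_i(x),A_i]\ne1\}.
\]
These sets contain the same nonabelian indices, and
\[
\sigma([x,y^g])\subseteq\sigma(x)\cap\sigma(y)\qquad(x,y,g\in N).
\]
The next lemma extends \cite[Lemma 5.2]{EMST}. It allows weights, and it isolates a single simple factor at no extra cost.

\begin{lemma}\label{lem:tree}
Suppose that numbers $\kappa\ge r(N)$ and $c_i$ have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $i\in\sigma(x)\cap\tau(y)$, and either $i$ is nonabelian or $\pi_i(y)\in A_i$, then $i\in\tau([x,y^g])$ for some $g\in N$ with $\ell(g)\le\kappa$.
\item For each $i$ there is $b_i\in N$ such that $\ell(b_i)\le c_i$ and $\pi_i(b_i)$ is an atom.
\item For distinct nonabelian $i,j$ there is $x\in N$ such that $\ell(x)\le c_i$ and $\tau(x)$ contains exactly one of $i,j$.
\end{enumerate}
Let $a_i>0$ be weights with sum $s$. Then there is $x\in N$ with
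\[
\ell(x)\ll s^2\max_i\frac{c_i+\kappa}{a_i^2}
\]
such that either $\sigma(x)=\emptyset\ne\tau(x)$, or $\sigma(x)=\{j\}$ with $j$ nonabelian and $\pi_j(x)$ an atom.
\end{lemma}

\begin{proof}
Call a set of indices \emph{thin} if it is empty or consists of one nonabelian index. Say that $x$ is \emph{$J$-reduced} if $\tau(x)\cap J\ne\emptyset$ and $\sigma(x)\cap J$ is thin. For $I'\subseteq I$, let $f(I')$ be the infimum of the numbers $t$ such that every nonempty $J\subseteq I$ with $J\setminus I'$ thin has a $J$-reduced element of length at most $t$.

First, $f(\{i\})\le c_i+\kappa$. For $J=\{j\}$ with $j$ nonabelian, use a short generator of $N$. For $J=\{i\}$, or $J=\{i,j\}$ with $i$ abelian, use $b_i$. In the remaining case use (c).

Next we claim that, for disjoint $I_1,I_2$,
\begin{equation}\label{eq:merge}
f(I_1\cup I_2)\le2f(I_1)+2f(I_2)+4\kappa.
\end{equation}
Let $J\setminus(I_1\cup I_2)$ be thin. We may assume that $J_1=J\setminus I_2$ is nonempty. Take a $J_1$-reduced $x$ of length at most $f(I_1)$, and put $J_2=\sigma(x)\cap J$. If $J_2$ is empty then $x$ is $J$-reduced. Otherwise, since $J_2\setminus I_2=\sigma(x)\cap J_1$ is thin, there is a $J_2$-reduced $y$ of length at most $f(I_2)$.

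Choose $j\in\tau(y)\cap J_2$. If $j$ is abelian then $j\notin\sigma(y)$, so $\pi_j(y)\in A_j$. Thus (a) provides $z=[x,y^g]$ with $j\in\tau(z)$. Since $\sigma(z)\cap J\subseteq\sigma(y)\cap J_2$, the element $z$ is $J$-reduced. This proves \eqref{eq:merge}.

By \eqref{eq:merge}, the function $F=f+2\kappa$ satisfies $F(I_1\cup I_2)\le4\max(F(I_1),F(I_2))$. By Kraft's inequality, there is a binary tree with leaf set $I$ in which $i$ has depth at most $\lceil\log(s/a_i)\rceil$. Hence
\[
F(I)\le4\max_i(s/a_i)^2F(\{i\}),
\]
and we obtain an $I$-reduced $x$ of the required length.

If $\sigma(x)=\{j\}$, use (a) twice to replace $x$ by an element $[[x,b_j^g],b_j^{g'}]$ with nontrivial image in $H_j$. The inner commutator maps into $A_j$, so the outer one maps to an atom.
\end{proof}

\section{Primitive monolithic groups}

In this section $H$ is a primitive monolithic group with a length function, $A$ is its socle, and $A\le M\nsgp H$. We write
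\[
a=\lambda(A),\quad w=w(A),\quad\nu=\nu(H),\quad h=r(H),\quad D=D(M).
\]
Note that $D$ involves only the composition factors of $M$.

For normal subgroups $M_1,M_2$ containing $A$, put $M_1*M_2=[M_1,M_2]A$. Since $C_H(A)\le A$, this equals $[M_1,M_2]$ unless $M_1=M_2=A$. In both cases
\begin{equation}\label{eq:star}
r(M_1*M_2)\le2r(M_1)+2r(M_2)+2\lambda(H)h.
\end{equation}

\begin{lemma}\label{lem:cross}
Let $A\le L\le M$ with $L\nsgp H$, and suppose $M/L$ is $u$-small. Let $E\ge0$ bound $\diam(H/C_H(B))$ for all nonabelian chief factors $B$ of $H$ between $L$ and $M$. Then there is $N\nsgp H$ with $A\le N\le L$ and
\[
r(N)\ll u^4\bigl(r(M)+(\lambda(H)+E)h\bigr).
\]
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_s$ be the nonabelian factors in an $H$-chief series from $L$ to $M$, so $s\le u$. By Schreier's lemma $r(C_H(B_i))\le(2E+1)h$. Let $N_0$ be a $*$-product of $M,C_H(B_1),\dots,C_H(B_s)$, bracketed to depth at most $\lceil\log(s+1)\rceil$.

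The subgroup $N_0\le M$ centralizes each $B_i$, so $N_0L/L$ is soluble. Applying $K\mapsto K*K$ at most $\log u$ times to $N_0$ therefore gives a subgroup $N\le L$. By \eqref{eq:star}, each level of bracketing multiplies the largest value of $r(\cdot)+\lambda(H)h$ by at most $4$. There are at most $2\log u+O(1)$ levels in all.
\end{proof}

Let $A\le L\nsgp H$. The \emph{$L$-components} of $A$ are its homogeneous components as an $L$-module if $A$ is abelian, and the minimal normal subgroups of $L$ in $A$ otherwise. They form a decomposition of $A$. More generally, a decomposition is \emph{adapted} to $L$ if each factor is a homogeneous $L$-submodule, respectively a minimal normal subgroup of $L$.

\begin{lemma}\label{lem:descent}
Fix $0<\delta<1$ and an integer $k\ge2^{1/\delta}$. With implied constants depending only on $\delta$ and $k$, one of the following holds.
\begin{enumerate}
\item $H$ has an atom of length $\ll a^\delta(r(M)+a^2Dh)$.
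\item There are $N\nsgp H$ with $A\le N\le M$, and a decomposition of $A$ adapted to $N$ with $m\ge k$ factors, such that
\[
r(N)\le m^\delta r(M)+O\bigl(m^\delta(\lambda(H)+mD)h\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the subgroups $L\nsgp H$ with $A\le L\le M$ for which $A$ has at least $k$ $L$-components.

Suppose first that there are none. If $A$ is nonabelian, taking $L=A$ shows that $w<k$. Then $\diam(H)\ll a^2D$ by Lemma \ref{lem:auto}(2), and (1) holds. If $A$ is abelian, Lemma \ref{lem:lin} shows that $M/A$ is $u$-small with $u\ll(\log2a)^{O(1)}$. We have $\lambda(H)\le2a^2$. Each nonabelian chief factor in $M/A$ has the form $T^j$ with $j\le u$ and $\lambda(T)\le a^2$. So Lemma \ref{lem:auto}(2) allows $E\ll a^{2+\delta/2}D$, and Lemma \ref{lem:cross} with $L=A$ gives (1).

Otherwise take a maximal such $L$. Let $\Delta$ be its set of components, and let $m=|\Delta|$. If $L<L_1\le M$ and $L_1\nsgp H$, then the number of $L_1$-components is at least the number of orbits of $L_1$ on $\Delta$. By maximality, $L_1$ has fewer than $k$ orbits. In particular $M/L$ acts faithfully on $\Delta$, and Lemma \ref{lem:perm} shows that it is $u$-small with $u\ll(\log m)^{O(1)}$.

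Each nonabelian chief factor in $M/L$ is now $T^j$ with $j\le u$ and $\lambda(T)\le m\log m$. So we may take $E\ll m^{1+\delta/2}D$. If $m$ exceeds a constant $m_1(\delta,k)$, Lemma \ref{lem:cross} gives a normal subgroup $N$ with $A\le N\le L$ satisfying the inequality in (2).

If $m\le m_1$, let $K$ be the kernel of $H$ on $\Delta$, and put $N=M*K\le L$. Then
\[
r(N)\le2r(M)+(4m!+2\lambda(H))h,
\]
which suffices because $2\le m^\delta$.

Finally, split each member of $\Delta$ into its homogeneous components for $N$, or into minimal normal subgroups of $N$ in the nonabelian case. This gives a decomposition adapted to $N$. The number of factors can only increase, so the inequality persists.
\end{proof}

\begin{proposition}\label{prop:atom}
For $0<\delta<1$ there are constants $C_1,C_2$, depending only on $\delta$, such that $H$ has an atom of length at most
\[
C_1\nu a^{1+2\delta}r(M)+C_2wa^{2+3\delta}Dh.
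\]
\end{proposition}

\begin{proof}
We use induction on $|A|$. The constants are chosen in the order $k,C_1,C_2$, where $k$ is the parameter in Lemma \ref{lem:descent}. Case (1) of that lemma gives the result if $C_1,C_2$ are large. So take $N$ and $A=A_1\times\dots\times A_m$ as in case (2).

\emph{Passing to a factor.} We define a quotient $\pi_i:N_H(A_i)\to H_i$. If $A$ is nonabelian, the kernel is $C_H(A_i)$. If $A$ is abelian with complement $H_0$, the kernel is $C_{H_0}(A_i)\prod_{j\ne i}A_j$. In both cases $H_i$ is primitive monolithic, and we identify its socle with $A_i$.

Give $H_i$ the quotient length function. Then
\[
r(H_i)\le2mh,\qquad r(\pi_i(N))\le r(N),\qquad D(\pi_i(N))\le D.
\]
Also $\nu(H_i)\le\nu/m$, since a decomposition of $A_i$ induces one of $A$. Apply the inductive hypothesis to $\pi_i(N)\nsgp H_i$. It gives $e_i\in N_H(A_i)$ such that $\pi_i(e_i)$ is an atom and $\ell(e_i)\le c$, where
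\[
m^2c=C_1m^{-2\delta}\nu a^{1+2\delta}r(N)+2C_2m^{-3\delta}wa^{2+3\delta}Dh.
\]
Put $\kappa=(a/m)(2+\log(a/m))\,r(N)$. We claim that $H$ has an atom of length at most
\begin{equation}\label{eq:rec}
C_0m^2(c+\kappa+aDh),
\end{equation}
where $C_0\ge1$ is an absolute constant. If $A$ is abelian and $N=A$, a short generator of $N$ will do. Otherwise $C_A(N)=1$, and we verify the hypotheses of Lemma \ref{lem:tree} for the restrictions of the $\pi_i$ to $N$.

\emph{Hypothesis (a).} In the abelian case, $\pi_i(y)$ generates a nonzero $N$-submodule of $A_i$. By homogeneity, $x$ acts nontrivially on it. In the nonabelian case, the normal closure of $\pi_i(y)$ in $\pi_i(N)$ contains $A_i$, so $\pi_i(x)$ does not centralize it. Apply Milnor's lemma to the action of $N$ on $A_i$ or on $H_i$ respectively, using \eqref{eq:size} in the latter case.

\emph{Hypothesis (b).} Some short generator $x$ of $N$ does not centralize $\pi_i(e_i)$. Then $y=[x,e_i]$ lies in $N$, and $1\ne\pi_i(y)\in A_i$. In the abelian case put $b_i=y$. In the nonabelian case, the elements $\pi_i(e_i^g)$ with $g\in N$ and $\ell(g)\le\kappa$ generate $A_i$. So some $b_i=[y,e_i^g]\in N$ maps to an atom. In both cases $\ell(b_i)\ll c+\kappa$.

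\emph{Hypothesis (c).} Here $A$ is nonabelian. Regard $t_i=\pi_i(b_i)$ as an element of $A_i\le H$, and let
\[
R=2\max_i\ell(b_i)+2\max_ir(C_H(t_i)).
\]
Lemma \ref{lem:auto}(1) gives $R\ll c+\kappa+aDh$.

We now use Moore's argument for distinguishing the states of an automaton \cite{M}. Consider the sets $\tau(x^g)=\tau(x)^g$, where $x\in N$, $\ell(x)\le R$, and $g$ is a product of at most $s$ short generators of $H$. Let $P_s$ be the coarsest partition of $\{1,\dots,m\}$ for which all these sets are unions of parts. Then $P_{s+1}$ is the common refinement of $P_s$ and its translates by short generators. So $P_s=P_{s+1}$ for some $s<m$, and this partition is $H$-invariant.

Suppose that a part $\Gamma$ of $P_s$ contains distinct indices $i,j$. The group $C=C_H(t_i)$ fixes $i$, so it normalizes
\[
K=\{x\in N:\tau(x)\cap\Gamma=\emptyset\}.
\]
If $g$ is a short generator of $C$, then $[b_i,g]\in N$ has length at most $R$ and $i\notin\tau([b_i,g])$. Hence $[b_i,g]\in K$. It follows that $[b_i,C]\le K$. But $A_j\le C$, so $[b_i,A_j]\le K\cap A_j=1$. Thus $\tau(b_i)$ contains $i$ and not $j$, a contradiction.

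All parts of $P_s$ are therefore singletons, and (c) holds with elements of length at most $R+2mh$.

Now apply Lemma \ref{lem:tree} with equal weights. In the abelian case it gives a nontrivial element of $C_H(A)=A$. In the nonabelian case it gives an element acting on $A$ as an atom does, and this element is an atom because $C_H(A)=1$. This proves \eqref{eq:rec}.

\emph{Closing the induction.} Since $m\le\nu$, for $C_1$ large we have
\[
m^2\kappa\le C_1m^{-2\delta}\nu a^{1+2\delta}r(N).
\]
Also $m^2a\le wa^2$, and \eqref{eq:size} gives
\[
\nu a^{1+2\delta}(\lambda(H)+mD)\ll_\delta wa^{2+3\delta}D.
\]
Inserting the bound for $r(N)$ from Lemma \ref{lem:descent}, we find that \eqref{eq:rec} is at most
\[
2C_0C_1m^{-\delta}\nu a^{1+2\delta}r(M)+\bigl(2C_0C_2m^{-3\delta}+O_{\delta,k}(C_1)\bigr)wa^{2+3\delta}Dh.
\]
Choose $k$ with $k^\delta\ge4C_0$, then $C_1$ large, and then $C_2$ large compared with $C_1$. Since $m\ge k$, the induction closes.
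\end{proof}

Taking $M=H$ and rescaling $\delta$ gives the form that we shall use.

\begin{corollary}\label{cor:atom}
For every generating set, a primitive monolithic group $H$ with socle $A$ has an atom of word length $\ll_\delta w(A)\lambda(A)^{2+\delta}D(H)$.
\end{corollary}

\section{Arbitrary finite groups}

Let $G\ne1$ have the word length of some generating set. Write $\Lambda=\lambda(G)$ and $D=D(G)$, and let implied constants depend on a fixed $0<\delta<1$.

Call a chief factor of $G$ \emph{essential} if it is $G$-isomorphic to the socle of a primitive monolithic quotient. Every nonabelian chief factor is essential.

A normal subgroup that centralizes all essential chief factors is nilpotent. To see this standard fact, suppose otherwise, and pass to a minimal quotient in which the subgroup is not nilpotent. This quotient is monolithic. By Gaschütz's theorem its socle is not contained in the Frattini subgroup, so the socle is essential. But the subgroup cannot centralize it, being nilpotent modulo the socle.

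\begin{lemma}\label{lem:step}
Let $1\ne S\nsgp G$ and $d\ge1$. There is a nontrivial $x\in S$ with
\[
\ell(x)\ll r(S)+\Lambda^{2+\delta}dD
\]
such that one of the following holds.
\begin{enumerate}
\item $x$ centralizes all essential chief factors of width at most $d$.
\item There is a primitive monolithic quotient $\pi:G\to H$ with nonabelian socle such that $\pi(x)$ is an atom and $\ker\pi$ centralizes $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $G$-isomorphism classes of essential chief factors of width at most $d$ that $S$ does not centralize. If there are none, take a nontrivial short generator of $S$. Otherwise choose for each class a primitive monolithic quotient $\pi_i:G\to H_i$ with socle $A_i$ in that class. The weights $a_i=\lambda(A_i)$ have sum at most $\Lambda$, by the Jordan--Hölder theorem. We apply Lemma \ref{lem:tree} with $N=G$.

By Milnor's lemma, (a) holds if $\kappa\ge a_i$ for abelian $i$ and $\kappa\ge\lambda(H_i)$ for nonabelian $i$. In the first case $a_i\le d$. In the second, $a_i\ll dD$ by (F1), and $\lambda(H_i)\le a_i(2+\log a_i)$. So we may take $\kappa\ll dD\log2\Lambda$. Corollary \ref{cor:atom} gives (b), with $\ell(b_i)\ll da_i^{2+\delta}D$.

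For (c), we may assume that $j\in\tau(b_i)$. The kernels of $\pi_i$ and $\pi_j$ are distinct, and $b_i$ is trivial in every proper quotient of $H_i$. Hence $\ker\pi_i\not\le\ker\pi_j$, so $\pi_j(\ker\pi_i)\ge A_j$. The group $C_G(\pi_i(b_i))$ contains $\ker\pi_i$. It therefore has a short generator $g$ such that $j\in\tau([b_i,g])$, while $i\notin\tau([b_i,g])$. By Lemma \ref{lem:auto}(1), $\ell(g)\ll a_iD$.

Thus we may take $c_i\ll da_i^{2+\delta}D$, and Lemma \ref{lem:tree} yields an element $y$ with $\ell(y)\ll\Lambda^{2+\delta}dD$.

Suppose that $\sigma(y)=\emptyset$. Choose $j\in\tau(y)$ and a short generator $s$ of $S$ with $j\in\sigma(s)$. By (a), some $x=[s,y^g]\in S$ is nontrivial, and it satisfies (1).

Otherwise $\sigma(y)=\{j\}$ and $\pi_j(y)$ is an atom. Choose $s$ in the same way. Using (a) twice, we obtain $z=[[s,y^g],y^{g'}]\in S$ such that $\sigma(z)=\{j\}$ and $\pi_j(z)$ is an atom. Let $C=C_G(\pi_j(z))$, so that $r(C)\ll\Lambda D$. If a short generator $f$ of $C$ does not commute with $z$, then $x=[z,f]$ satisfies (1). If they all commute with $z$, then so does $\ker\pi_j\le C$, and $x=z$ satisfies (2).
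\end{proof}

A \emph{normal section} of $G$ is a quotient $U/W$ of two normal subgroups, and its \emph{size} is $\lambda(U/W)$.

\begin{lemma}\label{lem:derived}
Let $1\le u\le v$. Suppose that $S\nsgp G$ centralizes all normal sections of size at most $u$, and all essential chief factors of width at most $5v$. Then $S^{(t)}$ centralizes all normal sections of size at most $v$, where $t=\lceil\log(3v/u)\rceil+4$.
\end{lemma}

\begin{proof}
We first show that, for a chief factor $B$ of size $b\le v$,
\begin{equation}\label{eq:chief}
S^{(j)}\text{ centralizes }B\quad\text{whenever }2^j>10b/u+1.
\end{equation}
If $B$ is nonabelian then $S$ already centralizes it. If $B$ is abelian, put $\bar G=G/C_G(B)$ and apply (F6) to $B\rtimes\bar G$, which is primitive of degree $2^b$. It shows that all chief factors of $\bar G$ have width at most $5b$. So the image $\bar S$ of $S$ is nilpotent, and (F6) also gives $\lambda(\bar S)\le5b$.

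Group the factors of a $G$-chief series of $\bar S$ greedily into consecutive blocks, each either a single factor or of size at most $u$. Two adjacent blocks have total size greater than $u$, so there are at most $10b/u+1$ blocks. The group $\bar S$ centralizes each block, by nilpotency or by hypothesis. So its class is at most $10b/u+1$, and \eqref{eq:chief} follows.

Now take a normal section of size at most $v$. By \eqref{eq:chief} we may assume that it is not a chief factor. We organize a chief series of it by the midpoint construction of Gilbert and Moore \cite{GM}. Represent the factors, in order, by adjacent intervals whose lengths are their sizes. These fit inside $[0,2^{t-4}u/3)$. For a half-open dyadic subinterval $Q$ of this interval, let $U_Q$ be the section formed by the factors whose midpoints lie in $Q$.

We claim that if $Q$ has length $s=2^ju/3$, with $j\ge0$, and contains at least two midpoints, then $S^{(j+4)}$ centralizes $U_Q$. Each factor of $U_Q$ has size at most $2s$, and $U_Q$ has size at most $3s$. This settles the case $j=0$.

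For $j\ge1$, the group $S^{(j+3)}$ centralizes the sections belonging to both halves of $Q$. This follows by induction for a half containing at least two midpoints, and from \eqref{eq:chief} for a half containing one. By the three subgroup lemma, $S^{(j+4)}$ centralizes $U_Q$. This proves the claim, and the case $j=t-4$ is the lemma.
\end{proof}

\begin{proposition}\label{prop:key}
There is a nontrivial $N\nsgp G$ such that either
\begin{enumerate}
\item $N$ is abelian and $r(N)\ll\Lambda^{4+2\delta}D$, or
\item every element of $N$ has length $\ll\lambda(N)\Lambda^{3+2\delta}D$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\Lambda>2$. Let $J$ be the least integer with $\Lambda^{2^{1-J}}\le2$. Put $v_0=1$, and $v_j=\Lambda^{2^{j-J}}$ for $1\le j\le J$. Then
\[
v_j\le2v_{j-1}^2,\qquad v_{j-1}^2\le\Lambda,\qquad v_J=\Lambda,\qquad J\le\log\log\Lambda+2.
\]
Starting from $S_0=G$, we try to construct nontrivial normal subgroups $S_j$ that centralize all normal sections of size at most $v_j$ and satisfy
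\begin{equation}\label{eq:scale}
r(S_j)\le K^jv_j^2\Lambda^{2+\delta}D.
\end{equation}
Here $K$ is a large constant depending only on $\delta$. Note that $K^J\ll\Lambda^\delta$.

Given $S_{j-1}$, apply Lemma \ref{lem:step} with $d=5v_j$. We obtain a nontrivial $x\in S_{j-1}$ with
\[
\ell(x)\ll K^{j-1}v_{j-1}^2\Lambda^{2+\delta}D,
\]
where the implied constant does not depend on $K$. Let $S=\gen{x^G}$, so that $r(S)\le\ell(x)+2\Lambda$.

Suppose that case (1) of Lemma \ref{lem:step} holds. Then Lemma \ref{lem:derived} applies to $S$ with $u=v_{j-1}$ and $v=v_j$, and $4^t\ll(v_j/v_{j-1})^2$. By Lemma \ref{lem:basic}(3),
\[
r(S^{(i)})\le4^i(r(S)+\Lambda).
\]
So if $K$ is large, the bound \eqref{eq:scale} holds for all $S^{(i)}$ with $i\le t$. If $S^{(t)}=1$, the last nontrivial term of the derived series satisfies (1). Otherwise put $S_j=S^{(t)}$ and continue. If we reach $S_J$, it centralizes $G$ and so satisfies (1).

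Suppose instead that case (2) of Lemma \ref{lem:step} holds at some stage. Then $\ell(x)\ll\Lambda^{3+2\delta}D$. The normal subgroup $Z=S\cap\ker\pi$ is central in $S$, and $\pi$ identifies $S/Z$ with the socle of $H$. By Lemma \ref{lem:cover}, every coset of $Z$ in $S$ contains an element of length $\ll\lambda(S)\Lambda^{3+2\delta}D$. If $Z=1$ then $S$ satisfies (2). Otherwise $Z$ satisfies (1), by Schreier's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N$ be given by Proposition \ref{prop:key}. If $N$ is abelian then $\diam(N)\le\eps(G)\lambda(N)$ by (F5). So in both cases every element of $N$ has length at most
\[
C\,\eps(G)D\Lambda^{4+2\delta}\lambda(N),
\]
where $C$ depends only on $\delta$.

The parameters $\eps$, $D$ and $\Lambda$ do not increase on passing to $G/N$. By induction on $|G|$, every coset of $N$ contains an element of length at most $C\eps(G)D\Lambda^{4+2\delta}\lambda(G/N)$. Adding the two bounds gives
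\[
\diam(G)\le C\eps(G)D\Lambda^{5+2\delta}.
\]
If $G$ is anabelian, case (1) of the proposition never occurs in any quotient. The same induction then gives $\diam(G)\le CD\Lambda^{4+2\delta}$. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{Permutation groups}

\begin{proof}[Proof of Corollary \ref{cor:trans}]
We have $\log|G|\le n\log n$. By \cite[Lemmas 7.1 and 7.2]{EMST}, the first of which rests on work of Guralnick, we also have $\eps(G)\le n$ and $\mu(T)\le n$ for all $T\in\mathcal N(G)$. Theorem \ref{thm:main} now gives the first assertion.

By \cite[Corollary 1.6]{EMST}, a transitive group of degree at most $n$ without alternating composition factors has diameter at most $n^{O((\log\log n)^2)}$. Applying this to each non-alternating $T\in\mathcal N(G)$ gives the second assertion.
\end{proof}

\section{Residually finite groups}\label{sec:gap}

The following deduction is that of \cite[Section 8]{EMST}, with Corollary \ref{cor:atom} as the new input.

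\begin{proof}[Proof of Theorem \ref{thm:gap}]
Choose $\delta>0$ with $\beta(4+\theta+2\delta)<1$. Let $A$ be a nonabelian chief factor of some $G/N_i$. Put $a=\lambda(A)$, and let $H$ be the group induced by $G$ on $A$. Then $H$ is primitive monolithic, and \eqref{eq:size} gives
\[
D(H)\le\lambda(H)^\theta\ll a^{\theta+\delta}.
\]
By Corollary \ref{cor:atom} and Lemma \ref{lem:cover}, all $2^a$ elements of $A$ have word length $\ll a^{4+\theta+2\delta}$. The growth hypothesis gives $a\ll a^{\beta(4+\theta+2\delta)}$. So $a$, and hence $|H|$, is bounded independently of $i$ and $A$.

Let $K$ be the intersection of all normal subgroups of $G$ of index at most this bound for $|H|$. It has finite index, since $G$ is finitely generated. Its image in each $G/N_i$ centralizes every nonabelian chief factor, and is therefore soluble. Thus $K$ is residually soluble.

Eberhard and Maini \cite[Theorem 1.1]{EM} proved that a finitely generated residually soluble group of growth $\exp(O(n^\beta))$ with $\beta<1/4$ is virtually nilpotent. This applies to $K$, and the theorem follows.
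\end{proof}

\end{document}
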